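# The Betti numbers of $\overline M_7$ and motivic Euler characteristics in genus four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergström, Canning, Petersen and Schmitt computed the equivariant motivic Euler characteristics of $M_{g,n}$ and $\overline M_{g,n}$ for $g=4$, $n\le7$, for $g=5$, $n\le3$, and for $g=6$, $n\le1$. We extend this in two directions. We complete the computation of the Betti numbers of $\overline M_7$, using the trace of complex conjugation in place of a point count. We also give a closed formula in genus four that is valid for all $n\le10$.

## 1. Introduction

### 1.1. Motivic Euler characteristics

For a separated Deligne–Mumford stack $X$ of finite type over $\mathbf Q$, let $\chi_c(X)\in K_0(\mathrm{Gal}_{\mathbf Q})$ be the alternating sum of its compactly supported $\ell$-adic cohomology groups. We write $\chi_c^{S_n}(X)$ for the equivariant version and $\mathsf L$ for the class of $H^2(\mathbf P^1)$.

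### 1.2. Results

The class $\chi_c(M_{g,n})$ is a polynomial in $\mathsf L$ exactly when $g=0$ or $3g+2n<25$ [CLPW, PW]. In genus at least four, the known range is that of [BCPS], recalled in the abstract. It extends the cases $g=4$, $n\le3$ of [BFP]. For $\overline M_7$, the coefficients of $\mathsf L^i$ with $i\le7$ are found in [BCPS, §1.4], and those of $\mathsf L^8,\mathsf L^9,\mathsf L^{10}$ are left open. We determine them.

**Theorem 1.1.** *We have*
$$\begin{aligned}\chi_c(\overline M_7)={}&1+5\mathsf L+32\mathsf L^2+162\mathsf L^3+695\mathsf L^4+2388\mathsf L^5+6498\mathsf L^6+13539\mathsf L^7\\&+21273\mathsf L^8+24757\mathsf L^9+21273\mathsf L^{10}+13539\mathsf L^{11}+6498\mathsf L^{12}\\&+2388\mathsf L^{13}+695\mathsf L^{14}+162\mathsf L^{15}+32\mathsf L^{16}+5\mathsf L^{17}+\mathsf L^{18}.\end{aligned}$$

**Theorem 1.2.** *For every $n\le10$, the class $\chi_c^{S_n}(M_{4,n})$ is the degree $n$ part of the closed formula (4.1), whose inputs are known classes in genus at most three. This also determines $\chi_c^{S_n}(\overline M_{4,n})$ for $n\le10$.*

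The cases $n=8,9,10$ are new. We do not tabulate their Schur expansions.

### 1.3. Methods

Complex conjugation acts on $\mathsf L$ by $-1$, so its trace behaves like a point count with $q=-1$. Unlike a point count, it can be found topologically. We adapt to antiholomorphic automorphisms the method of Harer–Zagier [HZ] and Gorsky [Go], with the theorem of Goulden–Harer–Jackson [GHJ] as input. Earlier methods for the ordinary Euler characteristic of $\overline M_{g,n}$ are in [BH, Di].

In genus four we count all curves of type $(2,3)$ in $\mathbf P^3$ and subtract the singular ones, counted through their normalizations. Normalizations were used in this way for plane quartics in [Be, Zh]. The use of the MacWilliams identity in such counts follows Elkies and Kaplan [Ka].

### 1.4. Beyond Theorems 1.1 and 1.2

The result one would most like is $\chi_c^{S_n}(M_{g,n})$ for the six remaining polynomial pairs $(5,4)$, $(6,2)$, $(6,3)$, $(7,0)$, $(7,1)$, $(8,0)$. We do not obtain these. Theorem 1.1 supplies one of the three missing inputs for $\chi_c(M_7)$. The other two are the equivariant classes of $\overline M_{5,4}$ and $\overline M_{6,2}$.

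## 2. $S_n$-equivariant motivic Euler characteristics

### 2.1. Symmetric functions and traces

Let $p_r$ be the $r$th power sum and put $x_r=1+p_r$. Set
$$A=\sum_{2g-2+n>0}\hbar^{g-1}\chi_c^{S_n}(M_{g,n}).$$
For $\sigma\in\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$, let $A^\sigma$ be the trace of $\sigma$ on $A$. Let $\psi_k$ be the substitution $p_r\mapsto p_{kr}$, $\hbar\mapsto\hbar^k$. With $\deg p_r=r$ and $\deg\hbar=2$, every term of $A$ has positive degree.

Let $\iota$ be complex conjugation. Under the comparison with singular cohomology, it acts through the conjugation of complex points. Write $e_g$ and $t_g$ for the traces of $1$ and $\iota$ on $\chi_c(\overline M_g)$. If $\chi_c(\overline M_g)=P(\mathsf L)$, then $e_g=P(1)$ and $t_g=P(-1)$.

### 2.2. The Getzler–Kapranov method

Let $\mathbf E_\kappa$ be the formal expectation for which the $p_r$ are independent Gaussians of variance $\kappa r\hbar^r$, with mean $\hbar^{r/2}$ for even $r$ and $0$ for odd $r$. The unmarked part of [GK, Theorem 8.13] reads
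$$\mathrm{Exp}\Big(\sum_{g\ge2}\hbar^{g-1}\chi_c(\overline M_g)\Big)=\mathbf E_1\,\mathrm{Exp}(A).$$
Put $W=\sum_k\psi_kA^1/k$ and $W^\iota=\sum_{k\text{ odd}}\psi_kA^\iota/k$. The trace of $\sigma$ on a $k$th Adams operation is the trace of $\sigma^k$. Hence
$$\sum_{g,k}\frac{e_g}k\hbar^{k(g-1)}=\log\mathbf E_1\exp W,\tag{2.1}$$
$$\sum_{g,\ k\text{ odd}}\frac{t_g}k\hbar^{k(g-1)}+\sum_{g,\ k\text{ even}}\frac{e_g}k\hbar^{k(g-1)}=\log\mathbf E_1\exp\big(W^\iota+\tfrac12\psi_2W\big).\tag{2.2}$$

## 3. Cohomology of $\overline M_7$

### 3.1. Orbifold Euler characteristics

Let $e^{\rm orb}$ be the compactly supported orbifold Euler characteristic, and put
$$f(\xi)=\tfrac12\xi^2\log\xi-\tfrac12(\xi-1)-\tfrac34(\xi-1)^2.$$
By [HZ], the series $\sum e^{\rm orb}(M_{h,s})u^{2h-2}(\xi-1)^s/s!$ equals
$$\Phi(\xi;u)=\frac{f(\xi)}{u^2}-\frac{\log\xi}{12}+\sum_{h\ge2}\frac{B_{2h}}{2h(2h-2)}\Big(\frac u\xi\Big)^{2h-2}.$$

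Let $N_{h,s}$ parametrize genus $h$ curves with a free antiholomorphic involution and $s$ ordered points in distinct orbits. For $h\ge1$ and $h+s\ge2$, [GHJ, Theorem 2.1] gives
$$e^{\rm orb}(N_{h,s})=(-2)^{s-1}(1-2^{h-1})\frac{(h+s-2)!}{h!}B_h.$$
The sum evaluated there is a signed count of open cells, so it is the compactly supported invariant. For example, $e^{\rm orb}(N_{2,0})=1/24=-\chi(\mathrm{GL}_2\mathbf Z)$. The formula also holds for $h=0$: the space $N_{0,2}$ is an open interval, and adding a point multiplies by $2-2s$. Thus $\sum e^{\rm orb}(N_{h,s})u^{h-1}(\xi-1)^s/(2^ss!)$ equals
$$\Psi(\xi;u)=-\frac{f'(\xi)}{4u}+\sum_{h\ge2}\frac{(2^{h-1}-1)B_h}{2h(h-1)}\Big(\frac u\xi\Big)^{h-1}.$$

### 3.2. The trace of complex conjugation

For $j\in\mathbf Z/r$, and with $(a,r)$ the greatest common divisor, put
$$\xi_{r,j}=\sum_{a=1}^re^{2\pi iaj/r}\,\hbar^{(r-(a,r))/2}x_{(a,r)},\qquad u_r=r\hbar^{r/2}.$$
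Let $\eta_{r,j}=\psi_2\xi_{r,j}$ and $v_r=r\hbar^r$. The sign $\doteq$ means equality after deleting the constant term of each summand. The first formula below is a form of Gorsky's theorem.

**Proposition 3.1.** *We have*
$$W\doteq\sum_r\sum_{j\in\mathbf Z/r}\Phi(\xi_{r,j};u_r)-\sum_{r\text{ even}}\frac{p_r}{2u_r},\qquad W^\iota\doteq\sum_mW_m.$$
*For even $m$, $W_m=\Psi(\eta_{m,0};v_m)-\Psi(\eta_{m,m/2};v_m)$. For odd $m$, with $\eta=\eta_{m,0}$ and $v=v_m$,*
$$W_m=\Psi(\eta-v;v)+\frac{\Phi(\eta-v;v)-\Phi(\eta;v)}2+\Big(\frac\eta{2v}-1\Big)\log x_m-\frac{p_m-p_m^2/2}{2v}.$$

*Proof.* Apply the Lefschetz formula for maps of finite order on a level cover of $M_{g,n}$. It expresses $A^1$ as a weighted $e^{\rm orb}$ of the moduli of triples $(C,Z,\tau)$. Here $C$ is a smooth curve, $Z$ is a finite subset with $(C,Z)$ stable, and $\tau$ is an automorphism preserving $Z$. The weight is $\hbar^{-e(C)/2}\prod p_{|O|}$, the product being over the orbits $O\subset Z$. The same holds for $A^\iota$ with $\tau$ antiholomorphic.

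Passing to $W$ or $W^\iota$ allows $C$ to have $k$ cyclically permuted components, with $k$ odd in the second case. Let $Y=C/\langle\tau\rangle$. Call an interior point of $Y$ *special* if it is a branch point or lies under $Z$.

*Holomorphic $\tau$ of order $r$.* A special point with monodromy $a\in\mathbf Z/r$ has weight $\hbar^{(r-(a,r))/2}x_{(a,r)}$ if $a\ne0$, and $p_r$ if $a=0$. If $Y$ has genus $h$ and the monodromies sum to zero, there are $r^{2h}$ covers, each with $r$ automorphisms. Imposing the zero sum by characters gives $\sum_j\Phi(\xi_{r,j};u_r)$.

We must remove the covers where $Y$ with its special points is stable but $(C,Z)$ is not. Their components are unmarked tori, which give constants, or spheres with two marks exchanged by an involution, which give $p_r/2u_r$.

*Antiholomorphic $\tau$ of order $2m$.* Now $Y$ is non-orientable or has boundary. Write $e(Y)=1-h$. A cover is a lift to $\mathbf Z/2m$ of the orientation character of the punctured orbifold $Y$, and it has $m$ automorphisms. A special point has monodromy $2a$ with $a\in\mathbf Z/m$. Its weight is obtained by applying $\psi_2$ to the weight above.

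Let $m$ be even. A reflection would have to map to an odd element of order two, so $Y$ is closed, with $h+1$ crosscaps. Their images $d_i$ are odd and satisfy $\sum d_i+\sum a\equiv0\pmod m$. There are $m^h(1+(-1)^{h+1+\sum a})$ solutions. Only even $h$ occurs in $\Psi$, so we obtain $W_m$.

Let $m$ be odd. Then $H^2(Y,\mathbf Z/m)=0$ and $|H^1(Y,\mathbf Z/m)|=m^h$. Every choice of monodromies therefore occurs, with total factor $v^{h-1}$.

First suppose that no point of $Z$ lies over $\partial Y$. Replacing a puncture by a boundary circle preserves the mapping class group. It raises both $h$ and the dimension of Teichmüller space by one. Allowing boundary thus replaces $\eta$ by $\eta-v$. Non-orientable $Y$ give the first term of $W_m$. Orientable $Y$ with nonempty boundary give the second, where the factor $1/2$ accounts for reversal of orientation.

Now suppose that $b\ge1$ boundary points are marked, each with weight $p_m$. Configuration spaces on a union of circles have $e^{\rm orb}=0$. So $Y$ contributes only if it is unstable without these points. There are two cases.

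- A disc with one special point, or with none and $b\ge3$, has $e^{\rm orb}=\frac12(-1)^{b-1}(b-1)!$.
- An annulus or a Möbius band without special points has one real modulus. Each gives $-\frac12(-1)^{b-1}(b-1)!$.

Summing over $b$ gives the last two terms. ∎

Let $\Sigma(\xi;u)=f'(\xi)/u-\frac12\log\xi+\sum_{h\ge2}\frac{B_h}{h(h-1)}(u/\xi)^{h-1}$ be Stirling's series. Define
$$\begin{aligned}\alpha(\xi;u)&=\Psi(\xi;u)+\Sigma(\xi+u;4u)=-\frac{\log\xi}4-\frac{u^2}{8\xi^2}+\frac{5u^4}{16\xi^4}-\frac{61u^6}{24\xi^6}+\cdots,\\ \beta(\xi;u)&=\Psi(\xi+\tfrac u2;u)+\frac{\Phi(\xi+\frac u2;u)-\Phi(\xi;u)}2=-\frac{\log\xi}{16}-\frac{3u^2}{256\xi^2}+\cdots,\\ K&\doteq\sum_{m\text{ odd}}\alpha(\xi_{m,0};u_m)+\sum_{m\text{ even}}\big(\beta(\xi_{m,0};u_m)+\beta(\xi_{m,m/2};-u_m)\big).\end{aligned}$$

**Lemma 3.2.** *The right side of (2.2) equals $\psi_2\log\mathbf E_2\exp(\frac12W+K)$.*

*Proof.* For odd $m$, the variable $x_m$ occurs only in the last two terms of $W_m$. With the Gaussian density they give the Euler integrand $x_m^{\eta/2v-1}e^{-(x_m^2-1)/4v}$. Integrating out $x_m$ therefore replaces them by $\Sigma(\eta;4v)$.

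Next translate $p_{2m}$ by $\hbar^m$ for every odd $m$, which centres these variables. For odd $m$ this adds $v_m$ to $\eta_{m,0}$. For even $m$ it adds $v_m/2$ to $\eta_{m,0}$ and $-v_m/2$ to $\eta_{m,m/2}$. All other $\eta_{m,j}$ are fixed. The exponent becomes $\psi_2(\frac12W+K)$, and the law of the $p_{2m}$ becomes the image of $\mathbf E_2$ under $\psi_2$. ∎

### 3.3. Proof of Theorem 1.1

We evaluate $Z_1=\mathbf E_1\exp W$ through $\hbar^6$ and $Z_2=\mathbf E_2\exp(\frac12W+K)$ through $\hbar^3$. Only terms of degree at most $12$, respectively $6$, contribute. Both are thus finite calculations with rational numbers. The only rule needed is $\mathbf E[p^{i+1}]=\mu\mathbf E[p^i]+i\nu\mathbf E[p^{i-1}]$, for mean $\mu$ and variance $\nu$.

The variable $x_r$ occurs only in summands indexed by multiples of $r$, so we eliminate the variables in decreasing order. When only $x=x_1$ remains, we have
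$$Z_\kappa=\mathbf E_\kappa\exp\Big(\frac{f(x)}{\kappa\hbar}+\sum_{j\ge0}U_j\hbar^j\Big),$$
$$U_0\doteq\frac1\kappa\Big(\frac x3+\frac{3x^2}8+\frac{x^3}9+\frac{x^4}{24}-\frac{\log x}{12}\Big)-\frac{\kappa-1}4\log x.$$
The other coefficients needed are as follows.

| $\kappa$ | $j$ | Coefficients of $1,p_1,p_1^2,\dots$ in $U_j$ |
|---|---|---|
| 1 | 1 | $\frac{73}{24},\frac{31}6,\frac{31}8,\frac{31}{24},\frac{11}{96},0,-\frac1{30},\frac1{30},-\frac3{80},\frac1{24},-\frac{11}{240}$ |
| 1 | 2 | $\frac{83}8,\frac{101}8,\frac{199}{24},\frac{263}{144},-\frac{35}{576},-\frac{181}{1440},\frac{281}{2880},-\frac{569}{5040},\frac{6631}{40320}$ |
| 1 | 3 | $\frac{29701}{1440},\frac{5809}{240},\frac{1237}{80},\frac{7669}{1440},\frac{1131}{640},\frac{1901}{2880},-\frac{785}{3456}$ |
| 1 | 4 | $\frac{349163}{5760},\frac{49117}{720},\frac{18921}{320},\frac{5317}{192},\frac{17183}{2304}$ |
| 1 | 5 | $\frac{6280651}{40320},\frac{2313527}{10080},\frac{2352061}{13440}$ |
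| 1 | 6 | $\frac{1053757}{1890}$ |
| 2 | 1 | $\frac56,\frac73,\frac{25}{16},\frac{55}{48},-\frac{109}{192}$ |
| 2 | 2 | $\frac{87}{16},\frac{19}4,\frac{731}{96}$ |
| 2 | 3 | $\frac{5059}{720}$ |

The last integration gives
$$\log Z_1=6\hbar+35\hbar^2+202\hbar^3+\tfrac{2925}2\hbar^4+\tfrac{61096}5\hbar^5+\tfrac{342164}3\hbar^6+\cdots,$$
$$\log Z_2=3\hbar+\tfrac{45}2\hbar^2+154\hbar^3+\cdots.$$
By (2.1),
$$(e_2,\dots,e_7)=(6,\ 32,\ 200,\ 1445,\ 12218,\ 113943).$$
By (2.2) and Lemma 3.2,
$$t_3+\tfrac{e_2}2=3,\qquad t_5+\tfrac{e_3}2+\tfrac{e_2}4=\tfrac{45}2,\qquad t_7+\tfrac{t_3}3+\tfrac{e_4}2+\tfrac{e_2}6=154.$$
Hence $(t_3,t_5,t_7)=(0,5,53)$.

The cohomology of $\overline M_7$ is tautological [CL], so $\chi_c(\overline M_7)=\sum b_i\mathsf L^i$ with $b_i=b_{18-i}$. The values $b_0,\dots,b_7$ in the theorem are those computed in [BCPS, §1.4]. Evaluating at $\mathsf L=\pm1$ gives
$$46640+2b_8+b_9=113943,\qquad-17736+2b_8-b_9=53.$$
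Therefore $b_8=21273$ and $b_9=24757$. ∎

**Remark 3.3.** The calculation of $e_g$ and $t_g$ uses no Betti numbers, so it can be checked independently. The values $e_2,\dots,e_6,t_3,t_5$ agree with the known Poincaré polynomials. Inserting a factor $p_1/\hbar$ in the last integration recovers $e(\overline M_{6,1})=90640$, as in [BCPS]. The integrality of $e_7$, $t_7$ and $b_8$ gives three further checks.

## 4. Genus four

Let $k=\mathbf F_q$ with $q$ odd. Write $\mathbf P=\mathbf P^1_k$, $\mathbf A=\mathbf A^1_k$ and $\gamma=q^3-q$. In products over closed points $y$, the letter $d$ denotes $\deg y$. We use the following notation.

- $[X]=\prod_{y\in X}x_d$.
- $\int$ is a sum over isomorphism classes, with weights $1/|\mathrm{Aut}|$.
- $\mathrm{Div}_j$ is the set of effective Cartier divisors of degree $j$.
- $\varphi(D)=|\mathcal O(D)^\times|$ is the number of invertible functions on a finite scheme $D$.
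- $\partial_i=i\,\partial/\partial x_i$, and $\psi_d$ now also sends $q\mapsto q^d$ and $\partial_i\mapsto\partial_{di}$.

Integral means geometrically integral. Put $F_g=\int[C]$, taken over smooth curves of genus $g$. In the stable range, its degree $n$ part is the Frobenius trace on $\chi_c^{S_n}(M_{g,n})$.

### 4.1. Singular integral curves

We need some numbers of Cartier divisors supported at a rational double point. They are read off from local equations.

- In degree $2$ there are $q-1$ at a split node, $q+1$ at a nonsplit node, and $q$ otherwise.
- At a split node there are $q-1$ for each pair of positive orders along the branches.
- At an ordinary cusp there are $q$ in degree $3$. Only split nodes and ordinary cusps carry divisors of degree $3$.

Define
$$\begin{aligned}c_1&=\partial_1+\tfrac12(\partial_1^2+\partial_2),\qquad c_2=q\partial_1+\tfrac{q-1}2\partial_1^2+\tfrac{q+1}2\partial_2,\\c_3&=qc_2+q^2\partial_1+q(q-1)\partial_1^2+\tfrac{(q-1)^2}6\partial_1^3+\tfrac{q^2-1}2\partial_1\partial_2+\tfrac{q^2+q+1}3\partial_3,\\c_4&=q^2c_2+q(q-1)\partial_1c_2+q^2(q-1)\partial_1^2+q^3\partial_1.\end{aligned}$$
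Define operators $\mathcal D_j$ for $j\le4$ by
$$\sum_j\mathcal D_jz^j=\exp\sum_{d,\delta}\frac{z^{d\delta}}d\psi_d(x_1c_\delta).$$
Here we expand in commuting symbols and then place all derivatives on the right.

**Lemma 4.1.** *Over integral Gorenstein curves of arithmetic genus four whose points have multiplicity at most three, $\int[C]=\sum_{j=0}^4\mathcal D_jF_{4-j}$.*

*Proof.* Let $(\mathcal O,\mathfrak m)$ be a $k$-rational Gorenstein singular point of multiplicity $\mu\le3$. It is planar. Its blow-up $B$ satisfies $\dim B/\mathcal O=\binom\mu2$, and $I=\mathfrak mB$ is invertible of colength $\mu$.

If $\mu=2$, then $\mathcal O=k+I$, and every such $I$ gives a double point. By the local numbers above, double points with $\delta=1,2,3,4$ are counted by $c_1,c_2,qc_2,q^2c_2$. Here $\partial_i$ selects a branch of degree $i$.

If $\mu=3$, then $\mathfrak m$ is a hyperplane in $I$, and it contains $I^2$ by Nakayama's lemma. By duality, $k+\mathfrak m$ is Gorenstein exactly when its conductor in $B$ is $I^2$. Equivalently, the equation of $\mathfrak m$ generates the dual of $I/I^2$ over $B/I$. This leaves $|(B/I)^\times|/(q-1)$ choices for each pair $(B,I)$. Smooth $B$ gives the remaining terms of $c_3$. A node or cusp on $B$ gives the remaining terms of $c_4$.

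A singular point of degree $d$ is counted in the same way over $\mathbf F_{q^d}$, up to Galois conjugacy. The exponential selects singular points with disjoint sets of branches. ∎

### 4.2. Linear systems

An integral Gorenstein curve of genus four is either a double cover $w^2=G$ of $\mathbf P$ with $\deg G=10$, or is canonically embedded as a $(2,3)$ complete intersection [Ro, Sc]. We first count all members of these linear systems. Congruences are modulo terms of degree at least $11$.

The values of $G$ at up to eleven geometric points are independent. Hence the sum of $[\{w^2=G\}]/|\mathrm{GL}_2(k)|$ over $G\ne0$ is congruent to
$$H=\frac1{(q-1)\gamma}\Big(q^{11}\prod_{y\in\mathbf P}\frac{2x_d+(q^d-1)(x_d^2+x_{2d})}{2q^d}-[\mathbf P]\Big).$$

Put $\langle Y\rangle=\prod_{y\in Y}(1+p_d/q^d)$. Let $a_j=\sum_{D\in\mathrm{Div}_j\mathbf A}[D]$ and $a'_j=[\mathbf A]+(q-1)\sum_{i<j}a_i$. Define
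$$\lambda_e=\frac{x_1a'_{3e}+(q-1)a_{3e}}{q^{3e+1}\langle\mathbf P\rangle}-1\qquad(e=1,2),$$
$$\lambda_+=\frac{x_1(a'_3)^2+(q-1)a_3^2}{q^6(q+p_1)\langle\mathbf A\rangle^2}-1-2\lambda_1,\qquad\lambda_-=\frac{x_1\psi_2a'_3+(q-1)\psi_2a_3}{q^6(q+p_1)\psi_2\langle\mathbf A\rangle}-1.$$
The three integral quadrics have the following data.

| $Q$ | $\#\mathrm{Aut}\,Q$ | $\rho_Q-1$ |
|---|---|---|
| split | $2\gamma^2$ | $2(q+1)\lambda_1+\gamma\lambda_2+(q+1)^2\lambda_++(q^2+q)\lambda_1^2+(q^2-q)\psi_2\lambda_1$ |
| nonsplit | $2(q^6-q^2)$ | $(q^3+q)\lambda_2+(q^2+1)\lambda_-$ |
| cone | $q^3(q-1)\gamma$ | $(q+1)\lambda_1+q^3\lambda_2+\binom{q+1}2\lambda_++\binom q2\lambda_-$ |

**Lemma 4.2.** *We have*
$$\int_Q\ \sum_{C\in|\mathcal O_Q(3)|}[C]\ \equiv\ T:=\int_Q\frac{q^{16}\langle Q\rangle\rho_Q-[Q]}{q-1}.$$

*Proof.* For a reduced finite scheme $Z\subset\mathbf P^3$, the proportion of cubic forms vanishing on $Z$ is $q^{-\deg Z}$ times the number of linear relations among the evaluations on $Z$. Group these relations by support. The average of $[Y\cap\{G=0\}]$ over all cubics $G$ is then
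$$\langle Y\rangle\sum_{\text{relations on }Y}\ \prod_{y\in\text{support}}\frac{p_d}{q^d+p_d}.$$

The support of a relation has the Cayley–Bacharach property for cubics. Such a set of at most ten points lies in a plane or on two lines [LU]. On $Q$ it therefore lies on a line, a smooth conic or a pair of lines. A nonzero relation needs five points on a line, eight on a smooth conic, or at least four on each of two lines. So the smallest such curve is unique and lies in $Q$.

Apply the displayed identity to each of these curves, separating the cubics according to whether they vanish at a chosen point. The relations not supported on a smaller curve contribute as follows:

- $\lambda_1$ for a line and $\lambda_2$ for a smooth conic;
- $\lambda_+$ or $\lambda_-$ for two rational or conjugate meeting lines;
- $\lambda_1^2$ or $\psi_2\lambda_1$ for two rational or conjugate skew lines.

The table records the numbers of these curves on $Q$. Finally, $h^0(\mathcal O_Q(3))=16$. ∎

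### 4.3. Degenerate curves

Let $\Omega$ and $\Theta$ run over étale $k$-schemes of degrees $2$ and $3$. A *$j$-binary curve* consists geometrically of two projective lines glued along a scheme $D$ of length $j$. For such curves, with $\Omega$ the set of components,
$$\int_C=\int_\Omega\int_D\frac{\#\mathrm{Emb}_\Omega(D_\Omega,\mathbf P_\Omega)}{\#\mathrm{PGL}_2(\Omega)},\qquad[C]=\frac{[\mathbf P_\Omega][D]}{[D_\Omega]}.$$
We now count nine families. Differences of schemes refer to supports.

**(1) A Gorenstein quintic and a line.** The quintic $E$ is integral of genus two. The line cuts out some $D\in\mathrm{Div}_3E$, and $\mathcal O(1)=\omega_E(D)$. Conversely, $\omega_E(D)$ embeds $E$ in a unique quadric, which contains the line spanned by $D$. Thus
$$R_1=\int_E\sum_{D\in\mathrm{Div}_3E}[E-D][\mathbf P].$$

**(2) A genus one quartic and a smooth conic.** Here $E$ is integral and $\deg D=4$, or $E$ is $2$-binary with ordered components and $D$ has bidegree $(3,1)$. The Cartier divisor $D$ embeds $E$ as the base of a pencil of integral quadrics. This pencil restricts to the pencil of conics through $D$. Thus
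$$R_2=\int_E\sum_Ds(D)[E-D][\mathbf P],$$
where $s(D)$ counts the smooth members. If a local equation of $D$ lies in $\mathfrak m^2$ at a singular point, then $s(D)=0$. Otherwise $s(D)$ is $q+1$ minus the number of Frobenius-stable unordered splittings of the cycle of $D$ into two cycles of degree two.

**(3) A genus one quartic missing the vertex, and two lines.** Here $E$ is integral or $2$-binary. The lines cut out a Frobenius-stable unordered pair of Cartier divisors $D_1,D_2$ on $E_{\bar k}$, each of degree $2$ or bidegree $(1,1)$. Conversely, $D_1+D_2$ gives the embedding, and the pencils $|D_i|$ give the quadric. Thus
$$R_3=\int_E\sum_{\{D_1,D_2\}}[E-D_1-D_2]\,\theta.$$
The factor $\theta$ is $[\mathbf P]$, $x_1[\mathbf A]^2$ or $x_1\psi_2[\mathbf A]$, according as the $D_i$ are equal, distinct and rational, or conjugate.

**(4) Two distinct twisted cubics, or a reducible double cover.** These curves are $5$-binary. Conversely, the canonical map sends each component of a $5$-binary curve to a twisted cubic. If the images coincide, the curve is a double cover with $G$ geometrically a square. Otherwise the images impose at most $7+7-5=9$ conditions on quadrics, and form a $(2,3)$ curve. Thus $R_4=\int[C]$ over $5$-binary curves.

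**(5) Three smooth conics, not all equal.** Suppose first that their planes, indexed by $\Theta$, meet in a single point $o$. Projection from $o$ maps the planes to a triangle $\Delta$, whose stabilizer has order $\varphi(\Theta)|\mathrm{Aut}\,\Theta|$.

If $o\notin Q$, write $Q=\{w^2=G\}$. Let $a$ be the function on $\Theta$ given by the values of $G$ at the vertices, and let $E_a\to\Theta$ be the cover $w^2=a$. The form $G$ must be nondegenerate on each side. A side of degree $d$ with end values $a_1,a_2$ allows $q^d-1-\epsilon(a_1a_2)$ middle coefficients, where $\epsilon$ is the quadratic character of $\mathbf F_{q^d}$. Let $\nu(a)$ be the product of these numbers over the Galois orbits of sides.

If $o\in Q$, write $Q=\{w\ell=G\}$. Then $\ell$ is not a side, and $G|_\ell$ is any form invertible on $\ell\cap\Delta$.

Suppose next that the planes form a degree three divisor $U$ in a pencil. If its axis meets $Q$ in $\Omega$, then $Q$ equates the norm form of $\Omega$ to a binary quadratic form invertible on $U$. The group preserving this shape has order $2\varphi(\Omega)\gamma$.

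Otherwise the axis is tangent to $Q$ at a smooth point, and $U$ avoids the tangent plane. The three quadrics have $(q+1)^2(q-1)$, $(q^2+1)(q+1)$ and $q^2(q+1)$ such axes. Their total weight is $1/(q(q-1)^2)$.

With primes excluding divisors supported at one geometric point, we obtain
$$\begin{aligned}R_5={}&\int_\Theta\frac1{\varphi(\Theta)}\Big(\sum_a\nu(a)\frac{[\mathbf P_\Theta][E_a]^2}{[E_a\times\Theta]}+x_1\sum_{\ell\not\subset\Delta}\varphi(\ell\cap\Delta)[\Delta-\ell]\Big)\\&+\int_\Omega\frac{[\Omega]}{\varphi(\Omega)\gamma}\sum\nolimits'_{U\in\mathrm{Div}_3\mathbf P}\varphi(U)[U\times(\mathbf P-\Omega)]+\frac{x_1}{q(q-1)^2}\sum\nolimits'_{U\in\mathrm{Div}_3\mathbf A}[U\times\mathbf A].\end{aligned}$$

**(6) The graph of a map $\pi:\mathbf P\to\mathbf P$ of degree $2$ or $3$, and lines.** The quadric is split. With $\pi$ taken up to postcomposition,
$$R_6=\frac1\gamma\sum_\pi\sum_{U\in\mathrm{Div}_2\mathbf P}[U\times\mathbf P][\mathbf P-\pi^{-1}U]\,\theta.$$
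Here $\theta=1$ in degree $3$. In degree $2$ there is a third line, and $\theta=\sum_{y\in\mathbf P(k)}[\mathbf P-U-\pi(y)]$. If $U$ is reduced, the two disjoint fibres determine $(\pi,U)$. If $U$ is a double point, its fibre $D$ arises from $\varphi(D)/(q-1)$ pairs.

**(7) One smooth conic, possibly multiple, and lines on a smooth quadric.** Write $Q=\mathrm{Res}_{\Omega/k}\mathbf P$. A divisor $U$ on $\mathbf P_\Omega$ defines a union of lines $\Lambda_U$ with set of crossings $J=\mathrm{Res}_{\Omega/k}U$. So $[\Lambda_U]=[U\times\mathbf P][J]/[J\times\Omega]$. The conic identifies both rulings with $\mathbf P$. With $\bar U$ the image of $U$ in $\mathbf P$, and degrees taken over $\Omega$,
$$R_7=\frac1\gamma\int_\Omega\sum_{j=0}^2\ \sum_{U\in\mathrm{Div}_j\mathbf P_\Omega}[\Lambda_U][\mathbf P-\bar U].$$

**(8) Only lines on a smooth quadric.** In the same notation,
$$R_8=\int_\Omega\frac1{\#\mathrm{PGL}_2(\Omega)}\sum_{U\in\mathrm{Div}_3\mathbf P_\Omega}[\Lambda_U].$$

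**(9) At most one section of a cone, possibly multiple, and lines.** The cone minus its vertex is the total space of $\mathcal O_{\mathbf P}(2)$. There are $q^3\varphi(D)$ rational sections with polar divisor $D$, and they have degree $2+\deg D$. Thus
$$R_9=\frac{x_1}{(q-1)\gamma}\Big(q^{-3}\sum_{U\in\mathrm{Div}_6\mathbf P}[U\times\mathbf A]+\sum_{D,U}\varphi(D)[\mathbf P-D-U][U\times\mathbf A]+[\mathbf A]\Big).$$
The middle sum is over $\deg D+\deg U=4$ for a reduced section, and over $(\deg D,\deg U)=(0,2),(1,0)$ for a double section. The last term counts triple conics.

**Lemma 4.3.** *Every curve counted by $H+T$ is either one of those in Lemma 4.1 or belongs to exactly one of these families.*

*Proof.* The non-integral double covers lie in (4). For a $(2,3)$ curve, remove the lines and consider what remains.

On a smooth quadric, an integral curve of genus four has no point of multiplicity four, since such a point has $\delta\ge6$. For a non-integral curve, the possible components of the remainder are, up to exchanging the rulings:

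- none, which is (8);
- conics only, which is (3), (5) or (7);
- one curve of type $(1,2)$ or $(1,3)$, which is (6);
- one curve of type $(2,2)$ or $(2,3)$, which is (3) or (1);
- a conic and a curve of type $(1,2)$ or $(2,2)$, which is (2);
- curves of types $(1,2)$ and $(2,1)$, which is (4).

On a cone, sections, bisections and trisections have degrees at least $2$, $4$ and $6$. An integral sextic has a point of multiplicity at least four exactly when it is a section, and then it lies in (9). Outside (9), the remainder of a non-integral curve is one of the following:

- a quintic bisection, which is (1);
- a conic and an integral cubic or quartic, which is (2);
- a quartic bisection or two distinct conics, which is (3);
- two distinct cubics, which is (4);
- three conics, not all equal, which is (5). ∎

### 4.4. Proof of Theorem 1.2

Lemmas 4.1–4.3 give
$$\boxed{F_4\equiv H+T-\sum_{i=1}^9R_i-\sum_{j=1}^4\mathcal D_jF_{4-j}\pmod{\text{degree}\ge11}.}\tag{4.1}$$

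Each $R_i$ runs over finitely many combinatorial types of divisors on smooth curves of genus at most two, with the local numbers of §4.1 as weights. Choosing and removing a closed point of degree $d$ is the operator $\partial/\partial x_d$. So each $R_i$ is an expression in $q$, the $x_d$, and finitely many derivatives of $F_0,F_1,F_2$, and this expression is independent of $k$.

We have $F_0=[\mathbf P]/\gamma$. The series $F_1$ and $F_2$ are known in all positive degrees [Ge, Pe1, Pe2], and their constant terms do not enter. The degree $n$ part of (4.1) involves $F_3$ only through degree $n+2$.

Through degree $11$, $F_3$ is computed in [BF], unconditionally by [CLP]. This settles $n\le9$. For $n=10$ we also need the local systems of weight $12$ on $M_3$. As their weight is even, the Torelli stratification reduces them to $A_3$ and to lower genus [BF, §4]. Their Euler characteristics on $A_3$ are given by the formula of [BFvdG, Conjecture 7.1], proved by Taïbi [Ta].

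After clearing denominators, Chebotarev's theorem turns (4.1) into an identity of Galois representations, with $q$ replaced by $\mathsf L$. The denominators can be cancelled again because $K_0(\mathrm{Gal}_{\mathbf Q})$ is free over $\mathbf Z[\mathsf L^{\pm1}]$.

Finally, for $n\le10$, the Getzler–Kapranov formula for $\overline M_{4,n}$ needs only the pairs $(g',n')$ with $g'\le4$ and $2g'+n'\le18$. All of these are now known. ∎

**Example 4.4.** As a check, evaluate (4.1) at $q=2$, with $x_1=x$ and $x_d=1$ for $d>1$. The result is
$$\tfrac{403}{15}+\tfrac{485}4x+220x^2+\tfrac{2537}{12}x^3+141x^4+\tfrac{1461}{20}x^5+\tfrac{181}6x^6+\tfrac{31}4x^7+\tfrac12x^8.$$
Its derivatives of orders $4,5,6,7$ at $x=1$ are $30360$, $53376$, $70860$ and $59220$. These are the values of $\#M_{4,n}(\mathbf F_2)$ given by [BCPS, Table 1]. In orders $8,9,10$ we get $20160,0,0$, in agreement with the fact that a genus four curve over $\mathbf F_2$ has at most eight points.

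## References

- [Be] J. Bergström, *Cohomology of moduli spaces of curves of genus three via point counts*, arXiv:math/0611815.
- [BCPS] J. Bergström, S. Canning, D. Petersen, J. Schmitt, *Motivic Euler characteristics of moduli spaces of curves*, arXiv:2610.09694.
- [BF] J. Bergström, C. Faber, *Cohomology of moduli spaces via a result of Chenevier and Lannes*, Épijournal Géom. Algébrique 7 (2023).
- [BFP] J. Bergström, C. Faber, S. Payne, *Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves*, Ann. of Math. 199 (2024).
- [BFvdG] J. Bergström, C. Faber, G. van der Geer, *Siegel modular forms of degree three and the cohomology of local systems*, arXiv:1108.3731.
- [BH] G. Bini, J. Harer, *Euler characteristics of moduli spaces of curves*, J. Eur. Math. Soc. 13 (2011).
- [CL] S. Canning, H. Larson, *On the Chow and cohomology rings of moduli spaces of stable curves*.
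- [CLP] S. Canning, H. Larson, S. Payne, *Extensions of tautological rings and motivic structures in the cohomology of $\overline M_{g,n}$*, arXiv:2307.08830.
- [CLPW] S. Canning, H. Larson, S. Payne, T. Willwacher, *Moduli spaces of curves with polynomial point counts*, arXiv:2410.19913.
- [Di] A. Diaconu, *Equivariant Euler characteristics of $\overline M_{g,n}$*, Algebr. Geom. 7 (2020).
- [Ge] E. Getzler, *Resolving mixed Hodge modules on configuration spaces*, Duke Math. J. 96 (1999).
- [GK] E. Getzler, M. Kapranov, *Modular operads*, Compositio Math. 110 (1998).
- [Go] E. Gorsky, *The equivariant Euler characteristic of moduli spaces of curves*, Adv. Math. 250 (2014).
- [GHJ] I. Goulden, J. Harer, D. Jackson, *A geometric parametrization for the virtual Euler characteristics of the moduli spaces of real and complex algebraic curves*, arXiv:math/9902044.
- [HZ] J. Harer, D. Zagier, *The Euler characteristic of the moduli space of curves*, Invent. Math. 85 (1986).
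- [Ka] N. Kaplan, *Weight enumerators of Reed–Muller codes from cubic curves and their duals*, arXiv:1809.09176.
- [LU] J. Levinson, B. Ullery, *A Cayley–Bacharach theorem and plane configurations*, Proc. Amer. Math. Soc. 150 (2022).
- [PW] S. Payne, T. Willwacher, *Polynomial point counts for moduli spaces of curves with marked points*, arXiv:2609.06264.
- [Pe1] D. Petersen, *Cohomology of local systems on the moduli of principally polarized abelian surfaces*, Pacific J. Math. 275 (2015).
- [Pe2] D. Petersen, *Cohomology of local systems on loci of $d$-elliptic abelian surfaces*, Michigan Math. J. 62 (2013).
- [Ro] M. Rosenlicht, *Equivalence relations on algebraic curves*, Ann. of Math. 56 (1952).
- [Sc] F.-O. Schreyer, *A standard basis approach to syzygies of canonical curves*, J. Reine Angew. Math. 421 (1991).
- [Ta] O. Taïbi, *The Euler characteristic of $\ell$-adic local systems on $\mathcal A_n$*, preprint.
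- [Zh] X. Zhuang, *The projective Reed–Muller code from quartic curves in the projective plane*, arXiv:2610.27392.
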